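\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cco}{C_{\mathrm{co}}}
\newcommand{\Rhy}{R_{\mathrm{hy}}}
\allowdisplaybreaks

\begin{document}
\title{Exact Capacity-Distortion Functions of Bistatic Integrated Sensing and Communications over Gaussian Relay Channels and Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source sends a message over a Gaussian relay channel, and the destination must both decode it and estimate the additive state seen by the relay. Earlier work identified the minimum distortion of this problem. We determine its capacity-distortion function on explicit intervals. When accurate sensing is required, a strictly causal relay with a noisy incoming link does exactly as well as a relay that is given the message in advance. The interval on which this holds expands to the whole distortion range as the incoming link improves. For the physically degraded channel we solve a second range of distortions, and at high signal-to-noise ratio the two ranges miss only a window of vanishing relative width. The first result extends to any number of relays and to stationary states with memory. The optimal rates are achieved by a new predict-forward scheme, in which the relay obtains an unbiased estimate of the block that the source is about to send, and the error of this estimate is the state to be sensed. The hybrid-partial-decode-and-compress-forward scheme is shown to be strictly suboptimal, for every choice of its auxiliary random variables.
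\end{abstract}

\section{Introduction}
In integrated sensing and communications (ISAC), one set of signals carries data and reveals the state of the environment. The capacity-distortion function $C(D)$ is the largest data rate compatible with an estimation error $D$. It is known for monostatic point-to-point channels~\cite{kobayashi,ahmadipour}, and for bistatic channels in which one receiver performs both tasks~\cite{zhang}. Further results cover two-hop lines~\cite{salimi}, separate sensing receivers~\cite{jiao}, and classes of vector channels~\cite{peng}. State amplification~\cite{sutivong,choudhuri} is a related problem in which the transmitter observes the state.

Liu, Li, Ong, and Yener~\cite{liu} introduced bistatic ISAC over relay channels. They gave an upper bound on $C(D)$, and a lower bound from a hybrid-partial-decode-and-compress-forward scheme that builds on~\cite{cover,chong}. They determined the minimum distortion, and they found $C(D)$ for three classes of channels with orthogonal components. Their two Gaussian examples have no such orthogonality: the state disturbs the source-relay link, and the source and the relay share one channel to the destination. For these examples only the minimum distortion was found. They also named multi-terminal networks and channels with memory as directions for further work.

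The difficulty lies in combining the two transmitted signals coherently. In block Markov schemes, the source and the relay are correlated only through a codeword that both already know. The source must spend some power on new data, and the relay must spend some power on describing the state. If their correlations with the shared codeword are $\rho_s$ and $\rho_r$, their correlation with each other is $\rho_s\rho_r$. The upper bound allows $\min\{\rho_s,\rho_r\}$. For pure communication, recent progress has come from tightening the cutset bound~\cite{egn}. We show that in the ranges treated here the gap is entirely on the side of the coding scheme.

\subsection{Contributions}
\begin{itemize}
\item We introduce the \emph{predict-forward} scheme (Theorem~\ref{thm:lower}). Each source block contains the codewords of future blocks with decaying weights. After decoding the current codeword, the relay is left with the source's next block plus the state. By forwarding this signal it cooperates with the source and describes the state at the same time.
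\item We determine $C(D)$ on an explicit interval starting at the minimum distortion, for any correlation between the two noises (Theorem~\ref{thm:high}). There $C(D)$ equals the value for a relay that knows the message in advance.
\item For the physically degraded channel we determine $C(D)$ in a second explicit range (Theorem~\ref{thm:deg}). At high signal-to-noise ratio (SNR), $C(D)$ is then known outside a window whose width in decibels tends to zero (Corollary~\ref{cor:snr}).
\item We prove that the lower bound of~\cite{liu} is strictly below $C(D)$ in both ranges, apart from boundary cases (Corollary~\ref{cor:strict}).
\item We determine the capacity-distortion function of networks with any number of relays, each sensing a stationary Gaussian state with memory, when the distortions lie below the state spectra and the source-relay SNRs exceed an explicit finite threshold (Theorem~\ref{thm:net}).
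\end{itemize}
To our knowledge, $C(D)$ was not previously known at any distortion for which these channels require both coherent cooperation and a description of the state. We do not determine $C(D)$ for all parameters. Section~\ref{sec:conc} says what remains.

Several ingredients are borrowed. The converse is the Gaussian form of the bound in~\cite{liu}, which in turn draws on~\cite{choudhuri}. Its constraints resemble those of Gaussian multiple-access channels with feedback or conferencing~\cite{ozarow,blw}. All-pass filters are a standard tool in feedback coding~\cite{sk,elia,kim}, although our source has no feedback. Correlated source symbols were combined with linear relaying in~\cite{emz}. Our network scheme uses hybrid coding~\cite{lt,mlk}, implemented with Poisson processes~\cite{sfrl,pml}.

\subsection{Organization and Notation}
Section~\ref{sec:model} gives the model and Section~\ref{sec:bounds} the bounds. Section~\ref{sec:exact} determines $C(D)$ for one relay, and Section~\ref{sec:net} treats networks. The longer proofs are in the appendices.

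\emph{Notation}: Logarithms are to base 2, and $\Cg(x)=\frac12\log(1+x)$. Boldface letters denote blocks of $n$ symbols. For a set $\A$ we write $\lambda_\A=\sum_{k\in\A}\lambda_k$.

A \emph{filter} is a real rational function of the delay $z$ with no pole on the unit circle. It acts on sequences through its Laurent expansion on the circle, with $(zM)_b=M_{b-1}$. A filter is \emph{causal} if it has no pole in the unit disc, and \emph{strictly causal} if it also vanishes at $0$. It is \emph{all-pass} if its modulus is constant on the circle. We write $\Phi^*(z)=\Phi(1/z)$, and $\|\Phi\|^2$ is the sum of the squared coefficients of $\Phi$.

\section{System Model}\label{sec:model}
At time $i$ the source sends $X_i$ and the relay sends $X_{1,i}$. The relay and the destination receive
\begin{align}\label{eq:model}
Y_{1,i}=\sqrt s\,X_i+S_i,\qquad Y_i=\sqrt t\,X_i+\sqrt u\,X_{1,i}+\kappa S_i+Z_i .
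\end{align}
Here $s,t,u>0$, $\kappa\in\mathbb R$, and all $S_i$ and $Z_i$ are independent $\mathcal N(0,1)$ variables. The destination estimates $S^n$.

After scaling, $\kappa=0$ is Example~4 of~\cite{liu}. The case $\kappa=\sqrt{t/s}$ is Example~2 of~\cite{liu} and is the physically degraded channel of~\cite{cover}. We call it \emph{degraded}.

\begin{definition}
A $(2^{nR},n)$ code has a uniform message $W$, an encoder $X^n(W)$, relay functions $X_{1,i}(Y_1^{i-1})$, a decoder $\hat W(Y^n)$, and an estimator $\hat S^n(Y^n)$. It must satisfy $\frac1n\sum_i\E X_i^2\le1$ and $\frac1n\sum_i\E X_{1,i}^2\le1$. The pair $(R,D)$ is achievable if some sequence of codes has $\Pr(\hat W\ne W)\to0$ and $\limsup\frac1n\sum_i\E(S_i-\hat S_i)^2\le D$. The capacity-distortion function $C(D)$ is the supremum of the rates achievable with distortion $D$.
\end{definition}

The set of achievable pairs is closed, by a diagonal argument. Put
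\begin{align}
D_{\min}=\frac1{1+\kappa^2+u},\qquad D_{\max}=\frac1{1+\kappa^2}.
\end{align}
The first is the minimum distortion, as found in~\cite{liu} for the two examples. The second is the distortion when the relay says nothing about the state. We assume $D_{\min}\le D<D_{\max}$ and write
\begin{align}\label{eq:param}
\Lambda=\frac1D-1-\kappa^2\in(0,u],\qquad L=\sqrt{\kappa^2+\Lambda}=\sqrt{\frac1D-1},\qquad \beta=\sqrt{u-\Lambda}.
\end{align}
It will turn out that $\Lambda$ is the received relay power needed for sensing, so $\beta^2$ is what remains for cooperation.

\section{Upper and Lower Bounds on Capacity-Distortion Function $C(D)$}\label{sec:bounds}
\subsection{Upper Bound on $C(D)$}
For the degraded channel, let $\rho$ be the smallest number in $[0,1]$ such that
\begin{align}\label{eq:rho}
v\triangleq 1+s(1-\rho^2)\le D\big(1+\kappa^2+t+u+2\rho\sqrt{tu}\big).
\end{align}
The inequality is strict at $\rho=1$, so $\rho<1$ and $v>1$. If $\rho>0$, then \eqref{eq:rho} is an equality.

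\begin{theorem}\label{thm:upper}
Even if the relay is given $W$ in advance,
\begin{align}
C(D)\le \Cco(D)\triangleq\Cg\big(D(\sqrt t+\beta)^2\big).
\end{align}
For the degraded channel with the ordinary relay, we also have $C(D)\le\frac12\log v$.
\end{theorem}
\begin{IEEEproof}
This is the Gaussian form of \cite[Theorem~1]{liu}. Appendix~\ref{app:upper} gives a direct proof.
\end{IEEEproof}

\subsection{Lower Bound on $C(D)$}
We first describe the scheme for $\kappa=0$. Let $\mathbf M_b$ be the Gaussian codeword that carries the $b$th part of the message, and fix $0\le a<1$. In block $b$ the source sends
\begin{align}\label{eq:source}
\mathbf X_b=-a\mathbf M_{b-1}+(1-a^2)\sum_{j\ge0}a^j\mathbf M_{b+j}.
\end{align}
This is the output of the all-pass filter $\Phi_a(z)=(1-az)/(1-a/z)$, so the blocks $\mathbf X_b$ are uncorrelated and have unit power. They also satisfy
\begin{align}
\mathbf X_b-a\mathbf X_{b+1}=\mathbf M_b-a\mathbf M_{b-1}.
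\end{align}
At the end of block $b$ the relay decodes $\mathbf M_b$, treating later codewords as noise. It can then compute
\begin{align}\label{eq:preview}
\mathbf Y_{1,b}-\sqrt s\,(\mathbf M_b-a\mathbf M_{b-1})=a\sqrt s\,\mathbf X_{b+1}+\mathbf S_b .
\end{align}
The relay sends a multiple of \eqref{eq:preview} in block $b+1$. The first term adds coherently to the whole source signal, including the codewords that the relay has not yet decoded. The second term delivers the state without coding. The general scheme allows other filters.

\begin{theorem}\label{theorem-lower}\label{thm:lower}
Let $\Phi$ be a filter, and let $G$ and $F$ be strictly causal filters. For independent white $\mathcal N(0,1)$ sequences $M,S,Z$, define
\begin{align}\label{eq:system}
X=\Phi M,\quad Y_1=\sqrt s\,X+S,\quad T=GY_1+FM,\quad Y=\sqrt t\,X+T+\kappa S+Z .
\end{align}
Thus $Y=\Theta M+\psi S+Z$, where $\Theta=(\sqrt t+\sqrt s\,G)\Phi+F$ and $\psi=\kappa+G$. Suppose that $\E X_0^2\le1$ and $\E T_0^2\le u$, and that $\Theta$ and $\psi$ are all-pass with moduli $\theta$ and $L$. Then
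\begin{align}\label{eq:lower}
C(D)\ge\min\Big\{\tfrac12\log\Var\big(Y_{1,0}\,\big|\,Y_{1,j},M_j:j<0\big),\ \Cg(D\theta^2)\Big\}.
\end{align}
If $F=0$, the first term can be omitted.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

\begin{remark}
The sequence $T$ stands for $\sqrt u\,X_1$. The two terms in \eqref{eq:lower} are the decoding constraints at the relay and at the destination. The filter $\Phi$ need not be causal, since the source knows the whole message. The relay operation is strictly causal.
\end{remark}

\subsection{Comparison with the Hybrid Scheme}
Let $\Rhy(D)$ be the supremum of the rates given by \cite[Theorem~2]{liu} for channel \eqref{eq:model}. The supremum is over all auxiliary variables and all inputs that meet the power constraints, Gaussian or not.

\begin{proposition}\label{prop:hybrid}
Let $s'=s+(\sqrt t-\kappa\sqrt s)^2$. Then $x=2^{2\Rhy(D)}$ satisfies $x\le1+s'$ and
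\begin{align}\label{eq:hybrid}
x\le D\Big(1+\kappa^2+t+u+2\beta\sqrt t\,\sqrt{1-(x-1)/s'}\Big).
\end{align}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:hybrid}.
\end{IEEEproof}

\section{Optimal Capacity-Distortion Functions for Gaussian Relay Channels}\label{sec:exact}
\subsection{Accurate Sensing: The Relay Does as Well as If It Knew the Message}
\begin{theorem}\label{thm:high}
Let $g=\beta/\sqrt s$. Suppose that $\Lambda>\kappa g$ and
\begin{align}\label{eq:condB}
(1+a^2s)\big(1+D(\sqrt t+\beta)^2\big)\le1+s,\qquad\text{where } a=\frac{gL}{\Lambda-\kappa g}.
\end{align}
Then
\begin{align}
C(D)=\frac12\log\bigg(1+D\Big(\sqrt t+\sqrt{u+1+\kappa^2-1/D}\Big)^2\bigg).
\end{align}
If $s>tD_{\min}$, the distortions satisfying these conditions form an interval of positive length that starts at $D_{\min}$. For fixed $t,u,\kappa$, every $D\in[D_{\min},D_{\max})$ satisfies them once $s$ is large enough.
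\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:high}.
\end{IEEEproof}

\begin{remark}
For $\kappa=0$, the conditions reduce to $2^{2\Cco(D)}\le(1+s)\Lambda/u$. For the degraded channel, $s>tD_{\min}$ always holds. The theorem does not require the relay to hear the source better than the destination does.
\end{remark}

\begin{remark}
Suppose that $\kappa=0$ and that $S$ is the sum of a Gaussian target and independent Gaussian thermal noise. The target equals a multiple of $S$ plus a term that is independent of everything observed. Its minimum mean-square error is therefore an increasing affine function of that of $S$, and the theorem applies after this change of variable.
\end{remark}

\subsection{Coarser Sensing over Degraded Channels: The Cutset-Type Bound Is Achieved}
\begin{theorem}\label{thm:deg}
Let the channel be degraded, define $\rho$ and $v$ by \eqref{eq:rho}, and put
\begin{align}
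\eta=\rho\sqrt{s/u},\qquad h_0=\big(\kappa(v-1)+\eta\Lambda\big)\sqrt{\frac D{v-1}},\qquad \mu_\pm=\sqrt{v-(1+\eta\kappa\pm\eta L)^2}.
\end{align}
Suppose that $\mu_+$ is real and
\begin{align}\label{eq:condA}
h_0\le\frac{1+\kappa/L}2\,\mu_-+\frac{1-\kappa/L}2\,\mu_+ .
\end{align}
Then $C(D)=\frac12\log v$. In particular, this holds whenever
\begin{align}\label{eq:condA2}
(1+\eta\kappa+\eta L)^2+h_0^2\le v .
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:deg}.
\end{IEEEproof}

\begin{remark}
In Theorem~\ref{thm:high}, the relay sends an unbiased prediction of the source's signal. In Theorem~\ref{thm:deg} with $\rho>0$, it sends a multiple of the minimum mean-square error prediction. In both cases the filters make the destination's output white, both with and without conditioning on the message.
\end{remark}

\begin{corollary}\label{cor:snr}
Fix $\kappa$, the ratios $s:t:u$, and $\epsilon\in(0,1)$. Put $D^*=\sqrt{s/u}\,/(\sqrt t+\sqrt u)$. For all sufficiently large $s$, Theorem~\ref{thm:high} applies to every $D\in[D_{\min},(1-\epsilon)D^*]$. If the channel is degraded, Theorem~\ref{thm:deg} also applies to every $D\in[(1+\epsilon)D^*,D_{\max})$.
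\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:snr}.
\end{IEEEproof}

\subsection{Suboptimality of the Hybrid Scheme}
\begin{corollary}\label{cor:strict}
We have $\Rhy(D)<C(D)$ whenever Theorem~\ref{thm:high} applies and $D>D_{\min}$, and whenever Theorem~\ref{thm:deg} applies and $\rho>0$.
\end{corollary}
\begin{IEEEproof}
Suppose that $x=2^{2\Rhy(D)}\ge2^{2C(D)}$. In the first case $\beta>0$ and $x>1$. The right side of \eqref{eq:hybrid} is then smaller than $D(1+\kappa^2+t+u+2\beta\sqrt t)=2^{2\Cco(D)}$, a contradiction. In the second case $s'=s$ and $x\ge v$, so the last square root in \eqref{eq:hybrid} is at most $\rho$. Since $\beta<\sqrt u$ and \eqref{eq:rho} is an equality, the right side is smaller than $v$, again a contradiction.
\end{IEEEproof}

\begin{example}
Let $s=t=u=10$. The table lists $C(D)$ and the bound of Proposition~\ref{prop:hybrid}, in bits. The differences are small, but no choice of auxiliary variables removes them.
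\begin{center}
\begin{tabular}{ccccc}
$\kappa$ & $D$ & result used & $C(D)$ & $\Rhy(D)$ is at most\\\hline
$0$ & $1/7$ & Theorem~\ref{thm:high} & $1.133$ & $1.107$\\
$1$ & $1/8$ & Theorem~\ref{thm:high} & $1.057$ & $1.013$\\
$1$ & $1/4$ & Theorem~\ref{thm:deg} & $1.515$ & $1.497$
\end{tabular}
\end{center}
\end{example}

\section{Optimal Capacity-Distortion Functions for Relay Networks with Memory}\label{sec:net}
Consider now $N$ strictly causal relays, with
\begin{align}\label{eq:net}
Y_{k,i}=\sqrt{s_k}\,X_i+S_{k,i},\quad k=1,\dots,N,\qquad Y_i=\sqrt t\,X_i+\sum_{k}\sqrt{u_k}\,X_{k,i}+Z_i .
\end{align}
All gains are positive, all inputs have power at most one, and $Z$ is white $\mathcal N(0,1)$ noise. The states $S_k$ are stationary Gaussian processes, independent of each other and of $Z$. Each has zero mean, unit variance, and a continuous spectral density $\sigma_k(\omega)>0$.

The destination must estimate each $S_k$ with mean-square error $D_k$, where $0<D_k<\min_\omega\sigma_k(\omega)$. Let $C(\mathbf D)$ be the largest rate at which this is possible. Define
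\begin{align}
\Delta_k=\frac1{4\pi}\int_{-\pi}^{\pi}\log\frac{\sigma_k(\omega)}{D_k}\,d\omega,\qquad \Gamma_k=\max_\omega\frac{\sigma_k(\omega)^2}{\sigma_k(\omega)-D_k}.
\end{align}
Let $\mathcal L$ be the set of $\lambda\in\prod_k[0,u_k]$ such that $\Delta_\A\le\Cg(\lambda_\A)$ for every set $\A$ of relays. Put
\begin{align}
f(\lambda)=\sum_k\lambda_k+\Big(\sqrt t+\sum_k\sqrt{u_k-\lambda_k}\Big)^2 .
\end{align}

\begin{theorem}\label{thm:net}
If $\mathcal L$ is empty, then $\mathbf D$ is not achievable. Otherwise, let $\lambda$ maximize $f$ over $\mathcal L$, and put
\begin{align}
\Cco(\mathbf D)=\Cg(f(\lambda))-\sum_k\Delta_k,\qquad \chi=\max_k\frac{(u_k-\lambda_k)\Gamma_k}{\lambda_k}.
\end{align}
Then $C(\mathbf D)\le\Cco(\mathbf D)$, even if every relay is given $W$ in advance. With the ordinary relays, $C(\mathbf D)=\Cco(\mathbf D)$ whenever
\begin{align}\label{eq:condN}
1+\min_ks_k\ge(1+\chi)\,2^{2\Cco(\mathbf D)} .
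\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:net}.
\end{IEEEproof}

\begin{remark}
The right side of \eqref{eq:condN} is finite and does not depend on the $s_k$. The one source signal \eqref{eq:source} serves all relays. Each relay forwards a quantized version of \eqref{eq:preview}, so that the destination can separate the $N$ states.
\end{remark}

\begin{example}
Let the states be white, with $u_k=u$ and $D_k=D$ for all $k$. Then $\lambda_k=\lambda_0\triangleq(D^{-N}-1)/N$, provided that $\lambda_0\le u$, and $\chi=(u-\lambda_0)/(\lambda_0(1-D))$. Under \eqref{eq:condN},
\begin{align}
C(\mathbf D)=\Cg\Big(D^N\big(\sqrt t+N\sqrt{u-\lambda_0}\big)^2\Big).
\end{align}
\end{example}

\section{Conclusion}\label{sec:conc}
We determined the capacity-distortion function of bistatic ISAC over Gaussian relay channels on explicit ranges of distortion, and extended the result to networks with many relays and states with memory. The gain over block Markov coding comes from letting the relay's description of the state also serve as a prediction of the source's signal.

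Three cases are not settled here. The first is the set of distortions that Theorems~\ref{thm:high} and~\ref{thm:deg} leave uncovered for the degraded channel. The second is coarse sensing over nondegraded channels, which borders on the capacity problem for the Gaussian relay channel itself. The third is the discrete memoryless setting, since identity \eqref{eq:preview} relies on real-valued signals.

\appendices
\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
Consider a code with distortion $D_n$, and put
\begin{align*}
\lambda=\frac un\sum_i\E\Var(X_{1,i}|W),\qquad r=\frac1n\sum_i\E[X_iX_{1,i}].
\end{align*}
Since $X_i$ is a function of $W$, the Cauchy--Schwarz inequality gives $\sqrt u\,|r|\le\sqrt{u-\lambda}$.

Both inputs are functions of $(W,S^n)$, so $h(Y^n|W,S^n)=h(Z^n)$. Also, $S_i$ is independent of $(W,X_{1,i})$. The Gaussian maximum-entropy bound and Jensen's inequality give
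\begin{align}\label{eq:sense}
\frac n2\log\frac1{D_n}\le I(S^n;Y^n|W)=h(Y^n|W)-h(Z^n)\le\frac n2\log(1+\kappa^2+\lambda).
\end{align}
Hence $\lambda\ge\Lambda-o(1)$. By Fano's inequality and \eqref{eq:sense},
\begin{align}\label{eq:mac}
nR-o(n)&\le I(W;Y^n)=h(Y^n)-h(Z^n)-I(S^n;Y^n|W)\notag\\
&\le\frac n2\log\Big(D_n\big(1+\kappa^2+t+u+2r\sqrt{tu}\big)\Big).
\end{align}
Now use $r\sqrt u\le\beta+o(1)$ and the identity $D(1+\kappa^2+t+u+2\beta\sqrt t)=1+D(\sqrt t+\beta)^2$. This proves $R\le\Cco(D)$. The argument remains valid if the relay knows $W$.

In the degraded case $Y_i=\kappa Y_{1,i}+\sqrt u\,X_{1,i}+Z_i$, so $W-Y_1^n-Y^n$ is a Markov chain. Since $X_{1,i}$ is a function of $Y_1^{i-1}$,
\begin{align}\label{eq:bc}
nR-o(n)\le I(W;Y_1^n)\le\sum_ih\big(Y_{1,i}-r\sqrt s\,X_{1,i}\big)-h(S^n)\le n\Cg\big(s(1-r^2)\big).
\end{align}
If $|r|\ge\rho$, then \eqref{eq:bc} gives $R\le\frac12\log v+o(1)$. Otherwise $\rho>0$, so \eqref{eq:rho} is an equality and \eqref{eq:mac} gives the same bound.

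\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
We use a standard fact about Gaussian codebooks; see~\cite{lapidoth}.
\begin{lemma}\label{lem:dec}
Let $\mathbf M$ be chosen uniformly from $2^{nR}$ independent $\mathcal N(0,I_n)$ vectors. Let $\mathbf N$ be independent of the codebook and the choice, with $\Pr(\|\mathbf N\|^2>n(\sigma^2+\delta))\to0$ for every $\delta>0$. If $R<\Cg(c^2/\sigma^2)$, then $\mathbf M$ can be decoded from $c\mathbf M+\mathbf N$ with vanishing error probability.
\end{lemma}
\begin{IEEEproof}
Assume $c>0$ and let $\varrho=c/\sqrt{c^2+\sigma^2}$. Accept a codeword if the cosine of its angle with the observation exceeds $\varrho-\delta$. The true codeword is accepted with probability tending to one. Any other codeword has a uniform direction independent of the observation, so it is accepted with probability $(1-(\varrho-\delta)^2)^{n/2+o(n)}$. The union bound finishes the proof for small $\delta$.
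\end{IEEEproof}

\subsection{Three Linear Receivers}
We first work in the stationary system \eqref{eq:system}. Let $\mathcal H$ be the closed span of $\{Y_{1,j},M_j:j<0\}$. The spectral density matrix of $(M,Y_1)$ has determinant $(1+s|\Phi|^2)-s|\Phi|^2=1$. By the Wiener--Masani formula~\cite{wm}, the log-determinant of the one-step prediction error covariance of a stationary vector process equals the mean of the log-determinant of its spectral density. Thus
\begin{align}\label{eq:wm}
\Var(Y_{1,0}|\mathcal H)\cdot\Var(M_0|\mathcal H,Y_{1,0})=1 .
\end{align}
\begin{itemize}
\item \emph{Relay.} Subtract the contribution of $\{M_j:j<0\}$ from $Y_{1,-m},\dots,Y_{1,0}$ and form the best linear estimate of $M_0$. It equals a multiple of $M_0$ plus independent noise. One plus its SNR is the reciprocal of the error variance. By \eqref{eq:wm}, this tends to $\Var(Y_{1,0}|\mathcal H)$ as $m\to\infty$.
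\item \emph{Decoder.} We have $\Theta^*Y=\theta^2M+\Theta^*(\psi S+Z)$. Its SNR is $\theta^2/(1+L^2)=D\theta^2$.
\item \emph{Estimator.} The sequence $D\psi^*(Y-\Theta M)$ estimates $S$ with error $D(S-\psi^*Z)$, whose variance is $D^2(1+L^2)=D$.
\end{itemize}
Fix a rate $R$ below the right side of \eqref{eq:lower}, a number $\delta>0$, and a relay statistic that supports the rate $R$. Replace $(\Phi,G,F)$ by $(\gamma\Phi,\gamma G,\gamma^2F)$ with $\gamma$ slightly below one. This makes both power constraints strict. Then truncate the Laurent series of all transmit and receive filters. Second moments are continuous in the coefficients. We therefore obtain filters supported in $[-m,m]$, for some $m$, such that the power constraints are strict, both SNRs support the rate $R$, and the distortion is below $D+\delta$.

\subsection{Codebook Generation, Encoding, and Decoding}
Use $B$ blocks of length $n$. For each $b\in[4m+1,B-4m]$, draw an independent codebook as in Lemma~\ref{lem:dec}, and let $\mathbf M_b$ be the codeword of the $b$th part of the message. For all other $b$ put $\mathbf M_b=0$.

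The filters act on the block index. The source sends $\mathbf X_b=(\Phi\mathbf M)_b$. At the end of block $b$, the relay decodes $\mathbf M_b$ from its linear statistic. In block $b$ it sends
\begin{align*}
\sqrt u\,\mathbf X_{1,b}=(G\mathbf Y_1)_b+(F\hat{\mathbf M})_b ,
\end{align*}
where $\hat{\mathbf M}$ denotes its decisions and $\mathbf Y_{1,j}=0$ for $j\le0$. This uses only earlier blocks. If $F=0$, no decoding at the relay is needed.

The destination decodes every $\mathbf M_b$ from its linear statistic. It then applies the linear estimator in the blocks $b\in[2m+1,B-m]$ and outputs zero in the other blocks.

\subsection{Error Probability, Power, and Distortion}\label{app:finish}
Consider the system in which all earlier decisions are replaced by the true codewords. The actual system agrees with it until the first decoding error. In this system, each signal has i.i.d. Gaussian coordinates, and it is obtained from its stationary counterpart by deleting some independent terms. The noise in each statistic for $\mathbf M_b$ is independent of the $b$th codebook.

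Lemma~\ref{lem:dec} and the law of large numbers now show that, with probability tending to one as $n\to\infty$, all decisions are correct, the empirical powers are below one, and the empirical distortion is at most $D+2\delta+3m/B$.

Let a transmitter fall silent as soon as its next symbol would exceed its energy budget. Replace an estimate by zero if its empirical power exceeds $9$. Neither change affects the good event when $\delta$ and $m/B$ are small. The power constraints now hold for every codebook. The empirical distortion is at most $18$ plus twice the empirical power of the state, so it is uniformly integrable.

Hence there are fixed codebooks with vanishing error probability and limiting expected distortion at most $D+2\delta+3m/B$. Their rate is $(1-8m/B)R$. Letting $B\to\infty$ and then $\delta\to0$ completes the proof.

\section{Proof of Proposition~\ref{prop:hybrid}}\label{app:hybrid}
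In \cite[Theorem~2]{liu}, the variables have the law $P_UP_{A|U}P_{X|UA}P_{X_1|U}P_{V|UAX_1Y_1}$ together with the channel, and the estimate is a function of $(X,X_1,Y,V)$. With $I_V=I(V;Y_1|UAXX_1Y)$, the constraints of that theorem include
\begin{align*}
R\le I(A;Y_1|UX_1)+I(X;VY|UAX_1),\qquad R\le I(XX_1;Y)-I_V,\qquad I_V\le I(X_1;Y|UAX).
\end{align*}
Put $p=\E\Var(X|U)$ and $p_1=\E\Var(X_1|U)$. Since $X-U-X_1$ is a Markov chain, $\E[XX_1]\le\sqrt{(1-p)(1-p_1)}$.

By data processing and the chain rule, the first constraint implies $R\le I(X;YY_1|UX_1)\le\Cg(s'p)$. Here we used the invertible change of outputs to $Y_1$ and $Y-\kappa Y_1$, which have independent unit noises. Thus $p\ge(2^{2R}-1)/s'$, and in particular $2^{2R}\le1+s'$.

Next,
\begin{align*}
I_V=h(S|\kappa S+Z)-h(S|UAXX_1YV)\ge\tfrac12\log(D_{\max}/D).
\end{align*}
Since $I(X_1;Y|UAX)\le\Cg(up_1D_{\max})$, the third constraint gives $p_1\ge\Lambda/u$. The second constraint gives
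\begin{align*}
2^{2R}\le D\Big(1+\kappa^2+t+u+2\sqrt{tu(1-p)(1-p_1)}\Big).
\end{align*}
Substituting the bounds on $p$ and $p_1$ and taking the supremum proves \eqref{eq:hybrid}.

\section{Proof of Theorem~\ref{thm:high}}\label{app:high}
The converse is Theorem~\ref{thm:upper}. Condition \eqref{eq:condB} implies $0\le a<1$. In Theorem~\ref{thm:lower}, choose
\begin{align}\label{eq:psi}
\psi(z)=L\,\frac{Lz+\kappa}{L+\kappa z},\qquad G(z)=\psi(z)-\kappa=\frac{\Lambda z}{L+\kappa z}.
\end{align}
Since $L>|\kappa|$, the filter $G$ is strictly causal and $\psi$ is all-pass with modulus $L$. It follows that $\|G\|^2=L^2-\kappa^2=\Lambda$. The definition of $a$ says exactly that $G(a)=g$.

Take $\Phi=\Phi_a$ and $F=(\beta-\sqrt s\,G)\Phi_a$. If $a>0$, then $\Phi_a(z)=z(1-az)/(z-a)$. Its pole at $a$ is cancelled by the zero of $\beta-\sqrt s\,G$, so $F$ is strictly causal. If $a=0$, then $\beta=0$ and $F=-\sqrt s\,G$ is also strictly causal. In both cases
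\begin{align*}
T=\beta X+GS,\qquad \E T_0^2=\beta^2+\Lambda=u,\qquad \Theta=(\sqrt t+\beta)\Phi_a .
\end{align*}
The second term of \eqref{eq:lower} is therefore $\Cco(D)$.

For the first term, let $K=\sum_{j\ge0}a^jM_j$, which has variance $1/(1-a^2)$. Given $\{M_j:j<0\}$, the unknown part of $Y_{1,-j}$ for $j\ge0$ is $\sqrt s\,(1-a^2)a^jK+S_{-j}$. The observations with $j\ge1$ reduce the variance of $K$ by the factor $1+a^2s$. Hence
\begin{align}\label{eq:relayrate}
\Var(Y_{1,0}|\mathcal H)=1+\frac{s(1-a^2)}{1+a^2s}=\frac{1+s}{1+a^2s}.
\end{align}
By \eqref{eq:condB}, this is at least $2^{2\Cco(D)}$. This proves achievability.

It remains to describe the set of distortions that satisfy the conditions. Together, $\Lambda>\kappa g$ and $a<1$ are equivalent to $g<L-\kappa$, and then $|\kappa+g|<L$. In this region
\begin{align*}
a=\frac{g}{L-\kappa(\kappa+g)/L}
\end{align*}
increases with $g$ and decreases with $L$. Decreasing $D$ lowers $g$ and raises $L$, so it lowers both factors on the left of \eqref{eq:condB}. The set is therefore an interval starting at $D_{\min}$, if it is nonempty.

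At $D_{\min}$ the inequality in \eqref{eq:condB} reads $tD_{\min}\le s$. If this is strict, continuity gives an interval of positive length. Finally, for fixed $D$ we have $g\to0$ and $a^2s\to\beta^2L^2/\Lambda^2$ as $s\to\infty$, so the conditions eventually hold.

\section{Proof of Theorem~\ref{thm:deg}}\label{app:deg}
The converse is Theorem~\ref{thm:upper}. Condition \eqref{eq:condA2} says that $h_0\le\mu_+$. It implies \eqref{eq:condA}, because $\mu_-\ge\mu_+$ and the right side of \eqref{eq:condA} is a convex combination of the two.

For achievability, we first construct the relay's innovation sequence and the destination's signal. We then recover the filters of Theorem~\ref{thm:lower} from them.

\subsection{An Auxiliary Filter}
Take $\psi$ and $G$ from \eqref{eq:psi}, and put
\begin{align*}
\theta=\sqrt{(v-1)/D},\qquad J=1+\eta\kappa-\eta\psi,\qquad H_o=\frac{\mu_-+\mu_+}2+\frac{\mu_--\mu_+}2\cdot\frac\psi L .
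\end{align*}
On the unit circle, $|H_o|^2$ and $v-|J|^2$ are affine functions of $\operatorname{Re}(\psi/L)$. Both equal $\mu_-^2$ at $\psi=L$ and $\mu_+^2$ at $\psi=-L$, so they coincide.

The value $H_o(0)$ is the right side of \eqref{eq:condA}. Thus $e=h_0/H_o(0)$ lies in $(0,1]$. Let $H=H_o\cdot(z+e)/(1+ez)$, where the last factor is $1$ if $e=1$. Then $H$ is causal, and
\begin{align}\label{eq:H}
|H|^2+|J|^2=v\ \text{ on the circle},\qquad \theta H(0)=\theta h_0=\kappa(v-1)+\eta\Lambda .
\end{align}

\subsection{The Stationary Signals}
Let $M'$ be a white $\mathcal N(0,1)$ sequence independent of $S$. Define
\begin{align*}
\tilde Y=\theta M'+\psi S,\qquad \xi=H^*M'+JS,\qquad Y_1=\frac{\xi+\eta\tilde Y}{1+\eta\kappa},\qquad T=\frac{\tilde Y-\kappa\xi}{1+\eta\kappa}.
\end{align*}
These satisfy
\begin{align}\label{eq:rel}
\tilde Y=\kappa Y_1+T,\qquad Y_1=\eta T+\xi .
\end{align}
The filter acting on $S$ is $1$ in $Y_1$ and $G$ in $T$. Hence $Y_1=\sqrt s\,X+S$ and $T=GY_1+U$, where $X$ and $U$ are filtered versions of $M'$ alone. Since $\sqrt t=\kappa\sqrt s$, the destination's output in \eqref{eq:system} is $\tilde Y+Z$.

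By \eqref{eq:H}, the sequence $\xi$ is white with variance $v$. The coefficient of $z^j$ in the cross-spectrum
\begin{align*}
\theta H+\psi J^*=\theta H+(1+\eta\kappa)\psi-\eta L^2
\end{align*}
is $\E[\tilde Y_j\xi_0]$. This function is causal, and by \eqref{eq:H} its value at $0$ is $\theta h_0+\kappa-\eta\Lambda=\kappa v$. Thus $\E[\tilde Y_j\xi_0]=0$ for $j<0$, and $\E[\tilde Y_0\xi_0]=\kappa v$. It follows that
\begin{align}\label{eq:orth}
\xi_0\ \text{ is orthogonal to }\ \{T_j:j\le0\}\ \text{ and to }\ \{Y_{1,j}:j<0\}.
\end{align}

We next check the powers. We have $\E\tilde Y_0^2=\theta^2+L^2=v/D-1$, as well as $\kappa^2v=\kappa^2+t(1-\rho^2)$ and $\eta\kappa=\rho\sqrt{t/u}$. By \eqref{eq:rho},
\begin{align*}
\E T_0^2=\frac{v/D-1-\kappa^2v}{(1+\eta\kappa)^2}\le\frac{(\sqrt u+\rho\sqrt t)^2}{(1+\rho\sqrt{t/u})^2}=u .
\end{align*}
By \eqref{eq:rel} and \eqref{eq:orth}, $\E Y_{1,0}^2=\eta^2\E T_0^2+v\le1+s$. Hence $\E X_0^2\le1$.

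\subsection{Making the Relay Causal}
Write $U=F'M'$. If $F'=0$, apply Theorem~\ref{thm:lower} with $M=M'$ and $F=0$. It gives the rate $\Cg(D\theta^2)=\frac12\log v$.

Otherwise, the Fej\'er--Riesz factorization gives a causal filter $F_o$, with no zeros in the open unit disc, such that $|F_o|=|F'|$ on the circle. Then $\Omega=F'/(zF_o)$ is an all-pass filter of modulus one. So $M=\Omega M'$ is white, and $U=FM$ with the strictly causal filter $F=zF_o$. The sequence $X$ is a filtered version of $M$, which defines $\Phi$. Also, $\Theta=\theta\Omega^*$ is all-pass with modulus $\theta$.

Since $F_o$ is outer, $\{U_j:j\le0\}$ and $\{M_j:j<0\}$ have the same closed span. Since $U=T-GY_1$ and $G$ is strictly causal, $\mathcal H$ is the closed span of the variables listed in \eqref{eq:orth}. Now \eqref{eq:rel} gives $\Var(Y_{1,0}|\mathcal H)=v$. Both terms of \eqref{eq:lower} therefore equal $\frac12\log v$.

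\section{Proof of Corollary~\ref{cor:snr}}\label{app:snr}
Note that $D^*$ is of order $s^{-1/2}$. At $D=(1-\epsilon)D^*$ we have $\Lambda\sim L^2\sim1/D$, $\beta^2\sim u$, and $g=O(1)$. Hence $\Lambda>\kappa g$ and $a^2s\sim uD$. The left side of \eqref{eq:condB} is asymptotic to
\begin{align*}
uD^2(\sqrt t+\sqrt u)^2=(1-\epsilon)^2s .
\end{align*}
So \eqref{eq:condB} holds for large $s$. By Appendix~\ref{app:high}, it then holds for all smaller $D\ge D_{\min}$.

Now let the channel be degraded. It suffices to verify \eqref{eq:condA2} eventually along any sequence with $s\to\infty$, $D\in[(1+\epsilon)D^*,D_{\max})$, and $D\to D_\infty$. The number $\eta$ is bounded. We have $v\ge\min\{1+s,Du\}$, so $v\to\infty$ and $Dv$ is bounded away from zero. Since $D\Lambda\le1$,
\begin{align*}
h_0^2=\kappa^2D(v-1)+2\kappa\eta D\Lambda+\frac{\eta^2D\Lambda^2}{v-1}\le\kappa^2Dv+O(1).
\end{align*}
If $D_\infty>0$, then $L$ is bounded, and \eqref{eq:condA2} follows from $\kappa^2D_{\max}<1$.

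If $D_\infty=0$, then \eqref{eq:rho} gives $v=o(s)$. Thus $\rho\to1$ and $v\sim D(\sqrt t+\sqrt u)^2$. In this case $h_0^2=o(v)$, and
\begin{align*}
(1+\eta\kappa+\eta L)^2\sim\frac s{uD}\sim\Big(\frac{D^*}D\Big)^2v\le\frac v{(1+\epsilon)^2}.
\end{align*}
So \eqref{eq:condA2} holds for large $s$.

\section{Proof of Theorem~\ref{thm:net}}\label{app:net}
Let $K_k$ be the covariance matrix of $n$ consecutive samples of $S_k$. Its eigenvalues lie between $\min\sigma_k$ and $\max\sigma_k$, and Szeg\H{o}'s theorem gives $\frac1{2n}\log\det(K_k/D_k)\to\Delta_k$; see~\cite{gray}.

\subsection{Converse}
For a given code, put $\lambda_k'=\frac{u_k}n\sum_i\E\Var(X_{k,i}|W)$. Given $W$, the relay inputs are independent, because $X_k^n$ is a function of $(W,S_k^n)$. For every set $\A$ of relays, the argument of \eqref{eq:sense} gives
\begin{align*}
n\Delta_\A-o(n)\le I\big((S_k^n)_{k\in\A};Y^n\,\big|\,W,(S_k^n)_{k\notin\A}\big)\le n\Cg(\lambda'_\A).
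\end{align*}
So every limit point of $\lambda'$ lies in $\mathcal L$.

Split each relay input into its conditional mean given $W$ and the remainder. The triangle inequality, applied to the conditional means, gives $\frac1n\sum_i\E Y_i^2\le1+f(\lambda')$. As in \eqref{eq:mac}, we obtain $R\le\Cg(f(\lambda'))-\sum_k\Delta_k+o(1)$. This argument allows the relays to know $W$.

\subsection{Choice of Parameters}
Let $\lambda$ be the maximizer. Call $\A$ \emph{tight} if $\Delta_\A=\Cg(\lambda_\A)$. Each $\lambda_k$ is positive because $\Delta_k>0$, and $f$ is strictly decreasing in each $\lambda_k$. So every relay belongs to a tight set, since otherwise its $\lambda_k$ could be lowered.

The function $\A\mapsto\Cg(\lambda_\A)-\Delta_\A$ is nonnegative and submodular. Hence unions of tight sets are tight, and the set of all relays is tight. With $\beta_k=\sqrt{u_k-\lambda_k}$, this gives
\begin{align}\label{eq:netrate}
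\Cco(\mathbf D)=\Cg\bigg(\frac{(\sqrt t+\sum_k\beta_k)^2}{1+\sum_k\lambda_k}\bigg)>0 .
\end{align}
Put $a^2=\chi/\min_ks_k$, which is less than one by \eqref{eq:condN}. Put $\alpha_k=\beta_k/(a\sqrt{s_k})$, with $\alpha_k=0$ if $\chi=0$. Then
\begin{align}\label{eq:netcons}
\alpha_k^2\Gamma_k\le\lambda_k,\qquad \Delta_\A\le\Cg(\lambda_\A),\qquad \alpha_k^2a^2s_k+\lambda_k\le u_k .
\end{align}
The function $s\mapsto(1+s)/(1+a^2s)$ is increasing, so \eqref{eq:condN} also gives
\begin{align}\label{eq:netrelay}
\frac{1+s_k}{1+a^2s_k}\ge2^{2\Cco(\mathbf D)}\quad\text{for all }k .
\end{align}

We make the inequalities \eqref{eq:netcons} strict for all $k$ and all nonempty $\A$ by three successively smaller changes: shrink the $\alpha_k$, raise the $D_k$, and lower the $\lambda_k$. We also lower the source power slightly, which amounts to lowering $t$ and the $s_k$. These changes alter the rates in \eqref{eq:netrate} and \eqref{eq:netrelay} by arbitrarily small amounts. We keep the same symbols, with $\beta_k=\alpha_ka\sqrt{s_k}$.

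Define $Q_k=D_kK_k(K_k-D_kI)^{-1}$, so that $(K_k^{-1}+Q_k^{-1})^{-1}=D_kI$. Then $K_k+Q_k=K_k^2(K_k-D_kI)^{-1}$ has eigenvalues at most $\Gamma_k$. Therefore $\Sigma_k=\lambda_kI-\alpha_k^2(K_k+Q_k)$ is positive definite.

\subsection{Encoding}
We use the Poisson functional representation~\cite{sfrl,pml}. Let $\{(\bar U_j,\tau_j)\}$ be a Poisson process with intensity $\nu\times\mathrm{Leb}$, where $\mathrm{Leb}$ is Lebesgue measure on $(0,\infty)$. Let $P$ be a probability measure with a positive density $p$ with respect to $\nu$. Select the point that minimizes $\tau_j/p(\bar U_j)$. Then:
\begin{itemize}
\item the selected $\bar U_j$ has law $P$;
\item the minimum is a standard exponential variable;
\item given the selected point, the other points form a Poisson process with intensity at most $\nu\times\mathrm{Leb}$.
\end{itemize}
These facts hold because the points $(\bar U_j,\tau_j/p(\bar U_j))$ form a Poisson process with intensity $P\times\mathrm{Leb}$.

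Use $B$ blocks of length $n$ and a receiver window $m$. For $b\in[m+2,B-m]$, let $\mathbf M_b$ be a codeword as in Lemma~\ref{lem:dec}. For all other integers $b$, let it be a public $\mathcal N(0,I)$ vector. The source sends \eqref{eq:source}.

For each relay and each block, draw an independent public Poisson process. At the end of block $b$, relay $k$ uses it to select a pair $\mathbf U_k=(\mathbf V_k,\mathbf X_k')$ with conditional law
\begin{align*}
\mathcal N(\mathbf Y_{k,b},Q_k)\otimes\mathcal N(0,\Sigma_k).
\end{align*}
The base measure $\nu_k$ is the resulting marginal law of $\mathbf U_k$.

The relay also decodes $\mathbf M_b$. It is silent in block $1$, and in block $b+1$ it sends
\begin{align}\label{eq:netsignal}
\sqrt{u_k}\,\mathbf X_{k,b+1}&=\alpha_k\big(\mathbf V_k-\sqrt{s_k}\,(\mathbf M_b-a\mathbf M_{b-1})\big)+\mathbf X_k'\notag\\
&=\beta_k\mathbf X_{b+1}+\alpha_k\big(\mathbf V_k-\sqrt{s_k}\,\mathbf X_b\big)+\mathbf X_k' .
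\end{align}
As before, we analyze the system with correct earlier decisions. The vector $\mathbf V_k-\sqrt{s_k}\,\mathbf X_b$ is $\mathbf S_{k,b}$ plus independent $\mathcal N(0,Q_k)$ noise. So the last two terms of \eqref{eq:netsignal} have total covariance $\lambda_kI$, and they are independent of the message codebooks. The power is $\beta_k^2+\lambda_k<u_k$.

\subsection{Decoding the Message}
The noise vectors in different blocks are jointly Gaussian, with covariance matrices of bounded norm. Their normalized inner products tend to zero in probability, because the autocovariance of $S_k$ tends to zero at large lags. Thus every fixed linear combination of blocks has the same limiting empirical noise power as it would have for white states.

For large $m$, Lemma~\ref{lem:dec} and \eqref{eq:relayrate} show that relay $k$ can decode at any rate below $\frac12\log\frac{1+s_k}{1+a^2s_k}$. The destination receives $(\sqrt t+\sum_k\beta_k)\mathbf X_b$ plus noise of power $1+\sum_k\lambda_k$. It applies a truncation of $\Phi_a^*$, and so it can decode at any rate below \eqref{eq:netrate}. By \eqref{eq:netrelay}, all these decoders support rates arbitrarily close to $\Cco(\mathbf D)$.

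\subsection{Decoding the Descriptions}
Fix $b<B$. Knowing all codewords, the destination computes $\mathbf X=\mathbf X_b$ and
\begin{align*}
\tilde{\mathbf Y}=\sum_k(\alpha_k\mathbf V_k+\mathbf X_k')+\mathbf Z_{b+1}.
\end{align*}
Let $\imath_k$ be the logarithm of the density of the conditional law of $\mathbf U_k$ given $\mathbf Y_{k,b}$, with respect to $\nu_k$. For nonempty $\A$, let $\imath_\A$ be the logarithm of the density of the conditional law of $(\mathbf U_k)_{k\in\A}$ given $(\mathbf X,\tilde{\mathbf Y},(\mathbf U_k)_{k\notin\A})$, with respect to $\prod_{k\in\A}\nu_k$.

The $\mathbf U_k$ are independent given $\mathbf X$. Evaluated at the true variables, these quantities therefore have means
\begin{align*}
I_k=I(\mathbf V_k;\mathbf X)+\tfrac12\log\det(K_k/D_k),\qquad I_{(\A)}=\sum_{k\in\A}I(\mathbf V_k;\mathbf X)+n\Cg(\lambda_\A).
\end{align*}
Each of them is a signed sum of a bounded number of Gaussian log-densities of dimension $O(n)$, so its variance is $O(n)$.

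The destination looks for a unique tuple of Poisson points, one from each relay's process, such that
\begin{align*}
\log\tau_k\le I_k+n\delta\ \text{ for all }k,\qquad \imath_\A\ge I_{(\A)}-n\delta\ \text{ for all nonempty }\A .
\end{align*}
For the true points, $\log\tau_k-\imath_k$ is the logarithm of a standard exponential variable. By Chebyshev's inequality, the true tuple passes with probability tending to one.

Now condition on the true points and on all signals. The unselected points form independent Poisson processes with intensities at most $\nu_k\times\mathrm{Leb}$. Consider the tuples that differ from the true one exactly on $\A$. By Markov's inequality, the set on which $\imath_\A\ge I_{(\A)}-n\delta$ has $\prod_{k\in\A}\nu_k$-measure at most $2^{-I_{(\A)}+n\delta}$. So the expected number of these tuples that pass is at most
\begin{align*}
2^{\sum_{k\in\A}(I_k+n\delta)-I_{(\A)}+n\delta}\le2^{\,n(\Delta_\A-\Cg(\lambda_\A)+(N+1)\delta)+o(n)} .
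\end{align*}
This tends to zero for small $\delta$, since \eqref{eq:netcons} is strict.

The destination thus recovers every $\mathbf V_k$ and outputs
\begin{align*}
\hat{\mathbf S}_{k,b}=K_k(K_k+Q_k)^{-1}(\mathbf V_k-\sqrt{s_k}\,\mathbf X_b).
\end{align*}
The error covariance is $D_kI$. For the last block it outputs zero. The argument of Appendix~\ref{app:finish} enforces the power constraints and fixes the public randomness. Letting $B\to\infty$ and removing the small changes in the parameters completes the proof.

\end{document}
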